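\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\fint}{\int^{\mathrm f}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[A local index theorem for families]{A local index theorem for families of star products with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D55, 19K56, 32Q15, 58J52}
\keywords{deformation quantization, index theorem for families, trace density, Bott--Chern cohomology}

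\begin{abstract}
We prove a Riemann--Roch--Grothendieck formula for star products with separation of variables which holds at every point of the total space of a holomorphic family of pseudo-K\"ahler manifolds. The density of the Chern character of the family differs from the index form by $\p\bp$ of a form given by a universal local expression. The fibers may be noncompact and of any signature, and the coefficients may be taken in any holomorphic vector bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complex manifold of dimension $m$ and let
\[
\omega=\nu^{-1}\omega_{-1}+\omega_0+\nu\omega_1+\ldots
\]
be a closed formal $(1,1)$-form on $M$ with nondegenerate leading term. We write $\Omega=-i\omega$ and $\Omega_j=-i\omega_j$, and choose local potentials $\Phi=\nu^{-1}\Phi_{-1}+\Phi_0+\ldots$ with $\Omega=\p\bp\Phi$. By \cite{K96}, there is exactly one star product $\star$ on $M$ such that
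\begin{equation}\label{E:sep}
a\star f=af,\qquad f\star b=fb,\qquad \frac{\p\Phi}{\p z^k}\star f=\frac{\p\Phi}{\p z^k}f+\frac{\p f}{\p z^k}
\end{equation}
for all local functions $f$, holomorphic $a$, and antiholomorphic $b$. It is called the star product with separation of variables with classifying form $\omega$. Its canonical trace density $\mu_\star$ is the trace density with leading term $(\Omega_{-1}/\nu)^m/m!$ that satisfies
\begin{equation}\label{E:norm}
\frac{d}{d\nu}\int f\mu_\star=\int\big(\dot f+\dot\Phi f-f\star\dot\Phi\big)\mu_\star
\end{equation}
for all $f$ supported in a chart, where the dot stands for $d/d\nu$ (see \cite{K98}, \cite{K17}). If $M$ is compact and pseudo-K\"ahler, then
\begin{equation}\label{E:global}
\int_M\mu_\star=\int_M e^{\Omega}\Td(R),\qquad \Td(R)=\det\frac{R}{1-e^{-R}},
\end{equation}
where $R$ is the curvature of $T^{1,0}M$. This is a case of the algebraic index theorem of Fedosov \cite{Fed} and Nest and Tsygan \cite{NT1}. In the form (\ref{E:global}) it is the main theorem of Karabegov's paper \cite{K17}, where it is proved with a formal heat kernel.

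Several refinements of (\ref{E:global}) are known. Nest and Tsygan \cite{NT2} proved an algebraic index theorem for families, which is an equality in the de Rham cohomology of the base. Chan, Leung, and Li \cite{CLL} wrote the trace of $f$ on a K\"ahler manifold as the integral of a differential expression in $f$ and computed this expression for $f=1$ as a differential form. This determines $\mu_\star$ up to an exact form. Alexakis and Hirachi \cite{AH} showed that a local K\"ahler invariant whose integral depends only on the K\"ahler class is a Chern polynomial plus a divergence, and applied this to the Bergman kernel.

In this paper we prove a formula which is local on the total space of a family and holds in all degrees. Let $\pi:X\to B$ be a holomorphic submersion, not necessarily proper, let $\omega$ be a closed formal $(1,1)$-form on $X$ whose leading term is nondegenerate on the fibers, and let $E$ be a holomorphic vector bundle on $X$ with a possibly indefinite metric of curvature $F$. The sections of $\End E$ carry a fiberwise star product with a trace $\Tr$. These algebras have a canonical connection, whose curvature is the commutator with an explicit horizontal $(1,1)$-form $\Theta$. We show in Theorem \ref{T:main} that
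\begin{equation}\label{E:main}
\Tr\big(f\star\exp_\star\Theta\big)=\int_{X/B}f\,\big(e^{\Omega}\Td(R)\ch(F)+\p\bp\,\T\big)
\end{equation}
for \emph{every} function $f$ on $X$ whose support is proper over $B$. Here $R$ is the curvature of the vertical tangent bundle and $\ch(F)=\tr e^F$. The coefficients of the formal form $\T$ are universal polynomials in the jets of $\omega$ and of the metric on $E$ and in the inverse metrics.

When $B$ is a point, (\ref{E:main}) computes the trace density itself up to a double divergence. When $\pi$ is proper and $f=1$, it is an equality of forms on $B$, and it gives the index theorem for families in Bott--Chern cohomology. It also implies an anomaly formula for $\T$. The term $\p\bp\T$ cannot be omitted in either of these two cases.

The analytic model for (\ref{E:main}) with $f=1$ is the theorem of Bismut, Gillet, and Soul\'e \cite{BGS} and Bismut and K\"ohler \cite{BK} on fibrations with compact K\"ahler fibers, in which the transgression is the nonlocal analytic torsion form. For high powers of a positive line bundle, Ma and Zhang \cite{MZ} proved that the curvature of the direct image is a Toeplitz operator, Puchol \cite{Pu} found the leading term of the torsion forms, and Finski \cite{Fin} obtained a full expansion with local coefficients in degree zero. For a single polarized K\"ahler manifold, the last result and the anomaly formula relate the Bergman density to the index form (see Eum \cite{Eum}). This is an analytic counterpart of the case where $B$ is a point. We use none of these analytic results.

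The proof has two steps. We first treat a single manifold by invariant theory, in the tradition of Gilkey \cite{Gil}. As in \cite{AH}, we argue by induction on the order of vanishing at the flat metric. The homological part of this step is modeled on the covariant Poincar\'e lemma of gauge theory \cite{BDK}, and (\ref{E:global}) is used to identify a characteristic form. We then apply the result to the total space $X$ and replace the inverse metric of the base by the nilpotent matrix $dt^a\wedge d\bar t^b$. The idea that an index theorem for families is an adiabatic limit is due to Bismut \cite{Bis}. In our setting the limit becomes an exact algebraic substitution, which turns the trace density of $X$ into the density of $(1-\Theta)^{-1}$.

Each coefficient of $\T$ is obtained by a finite computation in linear algebra. We do not give a closed formula for $\T$, and we do not identify it with the asymptotics of the analytic torsion forms.

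\section{Star products and trace densities}\label{S:star}

Let $E$ be a holomorphic vector bundle of rank $r$ on $M$ with a nondegenerate sesquilinear metric. In a holomorphic frame the metric is a matrix $h$, and $F=\bp(h^{-1}\p h)$. We impose no reality conditions on $\omega$ or $h$. On a chart we set
\[
g_{k\bar l}=\frac{\p^2\Phi_{-1}}{\p z^k\p\bar z^l},\qquad K=e^{\Phi}h^{-1},\qquad
v=\frac{(\Omega_{-1}/\nu)^m}{m!}=\nu^{-m}\det g\,dzd\bar z,
\]
where $dzd\bar z=\prod_k dz^k\wedge d\bar z^k$.

A \emph{universal expression} is a polynomial in the jets of the $\Phi_j$, of $h$, and possibly of auxiliary functions, and in $1/\det g$ and $1/\det h$. An identity between such expressions which holds for positive Hermitian data holds for all complex data, by Zariski density. A \emph{flat perturbation} is a set of data on $\C^m$ of the form
\begin{equation}\label{E:flat}
\Phi_{-1}=z\cdot\bar z+s\phi_{-1},\qquad \Phi_j=s\phi_j\ \ (j\ge0),\qquad h=1+s\psi,
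\end{equation}
where $\phi_j$ and $\psi$ are compactly supported and $s$ is a formal parameter.

\begin{lemma}\label{L:principle}
An identity between universal expressions is true if it holds for all flat perturbations as an identity of power series in $s$.
\end{lemma}

\begin{proof}
Any given jet of the data is the value at $s=1$ of the jet of some family (\ref{E:flat}). Both sides are rational functions of $s$, regular at $0$ and at $1$.
\end{proof}

We define the star product on $\End E$ by the formal version of Berezin's integral formula (compare \cite{RT}, \cite{K19}). Other constructions for endomorphism bundles are given in \cite{NW} and \cite{K14}. For a function $u$, the symbols $u(w,\bar z)$, $u(z,\bar w)$, and $u(w,\bar w)$ denote its Taylor series in $y=w-z$ and $\bar y=\bar w-\bar z$. Write
\[
D=\Phi_{-1}(z,\bar z)+\Phi_{-1}(w,\bar w)-\Phi_{-1}(z,\bar w)-\Phi_{-1}(w,\bar z)=g_{k\bar l}y^k\bar y^l+D',
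\]
where $D'$ is at least cubic, and set
\[
\fint e^{-D/\nu}u\,dwd\bar w=\frac{\nu^m}{\det g}\,
\exp\Big(\nu g^{\bar lk}\frac{\p^2}{\p y^k\p\bar y^l}\Big)\big(e^{-D'/\nu}u\big)\Big|_{y=\bar y=0}.
\]
For positive $g$ this is the Laplace expansion of $(i/2\pi)^m$ times the ordinary integral. Therefore, for all $g$, the formal integral does not depend on the holomorphic coordinates and may be differentiated under the integral sign with respect to parameters.

Given a formal density $\mu$ with values in $\End E$, set
\begin{equation}\label{E:product}
f\star f'=\fint (fK)(z,\bar w)\,K(w,\bar w)^{-1}\mu(w,\bar w)\,(f'K)(w,\bar z)\,K(z,\bar z)^{-1}.
\end{equation}
This does not depend on the coordinates, the frame, or the potential. If $\mu=\rho v$, then $1\star1$ is obtained from $\rho$ by a formal differential operator of the form $1+O(\nu)$. Hence there is a unique $\mu=(1+O(\nu))v$ for which $1\star1=1$. From now on $\mu$ and $\star$ refer to this choice. The coefficients of $\rho$ are universal expressions in which $\Phi_{-1}$ enters only through $g^{-1}$ and its derivatives of order at least three.

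Let $\Delta=\sum_k\p^2/\p z^k\p\bar z^k$ and $v_0=\nu^{-m}dzd\bar z$, and let
\[
A\circ A'=\sum_\alpha\frac{\nu^{|\alpha|}}{\alpha!}\,\p_{\bar z}^\alpha A\;\p_z^\alpha A'
\]
be the flat product of matrix functions. If $A$ or $A'$ is compactly supported, integration by parts gives
\begin{equation}\label{E:parts}
\int A\circ A'\,v_0=\int A\,(e^{-\nu\Delta}A')\,v_0=\int (e^{-\nu\Delta}A)\,A'\,v_0 .
\end{equation}
For a flat perturbation we write $K=e^{z\cdot\bar z/\nu}\varkappa$. Then $\varkappa=1+O(s)$ is a power series in $s$ whose coefficients are Laurent series in $\nu$. We denote by $\chi$ its inverse with respect to $\circ$ and set $J(f)=(f\varkappa)\circ\chi$.

\begin{lemma}\label{L:flat}
For a flat perturbation,
\[
\mu=\varkappa\,(e^{-\nu\Delta}\chi)\,v_0,\qquad (f\star f')\varkappa=(f\varkappa)\circ\chi\circ(f'\varkappa).
\]
In particular, $J(f\star f')=J(f)\circ J(f')$, and $\int\tr(f\mu)=\int\tr J(f)\,v_0$ for compactly supported $f$.
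\end{lemma}

\begin{proof}
Write $\mu=\varkappa u v_0$ and expand (\ref{E:product}) in $s$. We get
\begin{align*}
(f\star f')\varkappa&=\nu^{-m}\fint e^{-y\cdot\bar y/\nu}(f\varkappa)(z,\bar w)\,u(w,\bar w)\,(f'\varkappa)(w,\bar z)\,dwd\bar w\\
&=(f\varkappa)\circ(e^{\nu\Delta}u)\circ(f'\varkappa),
\end{align*}
where the second equality is checked on exponential functions. The condition $1\star1=1$ means that $e^{\nu\Delta}u=\chi$. The last assertion follows from (\ref{E:parts}).
\end{proof}

\begin{proposition}\label{P:star}
The product $\star$ is associative with unit $1$, and $\Tr f=\int\tr(f\mu)$ is a trace on compactly supported sections. If $r=1$ and $h=1$, then $\star$ is the product (\ref{E:sep}) and $\mu=\mu_\star$.
\end{proposition}

\begin{proof}
After integration by parts, each assertion is an identity between universal expressions, so we may work with a flat perturbation. The first two assertions then follow from Lemma \ref{L:flat} and (\ref{E:parts}). Let $r=1$ and $h=1$. Formulas (\ref{E:sep}) follow from
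\[
a\varkappa=a\circ\varkappa,\qquad b\varkappa=\varkappa\circ b,\qquad \frac{\p\Phi}{\p z^k}\,\varkappa=\nu^{-1}\bar z^k\circ\varkappa .
\]
Put $\Phi^0=z\cdot\bar z/\nu$. The operator
\[
\delta A=\dot A+\dot\Phi^0A-A\circ\dot\Phi^0=\dot A+\nu^{-1}\bar z^l\,\p A/\p\bar z^l
\]
is a derivation of $\circ$, and $\frac{d}{d\nu}\int Av_0=\int\delta A\,v_0$. We have $\delta(f\varkappa)=(\dot f+\dot\Phi f)\varkappa-(f\varkappa)\circ\dot\Phi^0$ for every $f$, including $f=1$. Therefore
\[
\delta J(f)=\big(\delta(f\varkappa)-(f\varkappa)\circ\chi\circ\delta\varkappa\big)\circ\chi=J\big(\dot f+\dot\Phi f-f\star\dot\Phi\big),
\]
which gives (\ref{E:norm}).
\end{proof}

\begin{lemma}\label{L:moments}
For a flat perturbation and a holomorphic or antiholomorphic scalar polynomial $a$, we have $\int a\,(\tr\mu-rv_0)=0$.
\end{lemma}

\begin{proof}
The coefficients of $\varkappa-1$ and $\chi-1$ are compactly supported, and
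\[
\mu-v_0=(\varkappa-1)v_0+\varkappa\,e^{-\nu\Delta}(\chi-1)\,v_0 .
\]
If $a$ is holomorphic, (\ref{E:parts}) gives
\[
\int a\varkappa\,e^{-\nu\Delta}(\chi-1)\,v_0=\int (a\varkappa)\circ(\chi-1)\,v_0=\int a\,(1-\varkappa)\,v_0 .
\]
If $a$ is antiholomorphic, we take the matrix trace and use $(\chi-1)\circ(\varkappa a)=(1-\varkappa)a$ in the same way.
\end{proof}

\section{Natural forms}\label{S:natural}

Fix $m$ and $r$. A \emph{natural form} is a differential form whose components are given by the same universal expressions in all charts and frames and do not depend on the choice of potentials. A \emph{characteristic form} is a polynomial in the $\Omega_j$ and in invariant polynomials of $R$ and of $F$. We will use the formula of Bott and Chern \cite{BC}: if $P$ is an invariant polynomial and $h_s$ is a family of metrics, then
\begin{equation}\label{E:BC}
\frac{d}{ds}P(F_s)=\bp\p\,P'\Big(F_s;\,h_s^{-1}\frac{dh_s}{ds}\Big),
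\end{equation}
where $P'(F;u)$ is the derivative of $P$ at $F$ in the direction $u$.

We recall the standard description of natural forms. By Zariski density, they are invariant under independent formal changes of $z$ and $\bar z$ and of the frames of $E$ and $\bar E$. Fix a point $z=0$ and remove the holomorphic and antiholomorphic terms from the Taylor series of the potentials. Then
\[
\Phi_{-1}=g_{k\bar l}z^k\bar z^l+A_{\bar l}(z)\bar z^l+z^kA'_k(\bar z)+\ldots,
\]
where $A$ and $A'$ have order at least two and the omitted terms have order at least two in each of $z$ and $\bar z$. We pass to the coordinates $z^k+g^{\bar lk}A_{\bar l}$ and $\bar z^l+g^{\bar lk}A'_k$, and to the frames in which the metric is $h(0)h(0,\bar z)^{-1}h(z,\bar z)h(z,0)^{-1}h(0)$. Apart from $g$ and $h(0)$, the remaining Taylor coefficients are those of $z^\alpha\bar z^\beta$ with $|\alpha|,|\beta|\ge2$ for $\Phi_{-1}$, and with $|\alpha|,|\beta|\ge1$ for $h$ and the other $\Phi_j$. We call them \emph{normal tensors}. They are universal expressions in which $\Phi_{-1}$ enters only through $g^{-1}$ and its derivatives of order at least three.

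This normalization is unique up to linear changes. Hence natural forms correspond to the polynomials in $dz$, $d\bar z$, and the normal tensors which are invariant under $G=GL_m\times GL_r$, the stabilizer of $g=1$ and $h(0)=1$. By the first fundamental theorem of invariant theory, these are linear combinations of complete contractions. The metric $g$, as opposed to $g^{-1}$, is needed only to contract $dz$ with $d\bar z$. Thus every natural form can be written as
\begin{equation}\label{E:shape}
\sum_j\Omega_{-1}^j\wedge\sigma_j,
\end{equation}
where the $\sigma_j$ are natural and involve $\Phi_{-1}$ only through $g^{-1}$ and its derivatives of order at least three.

A natural form has \emph{weight} $w$ if it is multiplied by $c^w$ when $\omega_{-1}$ is multiplied by a constant $c$. Counting holomorphic indices, we see that a contraction of type $(p,q)$ which contains $d$ normal tensors has weight at most $p-d$.

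We say that a natural form has \emph{order} at least $d$ if each of its monomials contains at least $d$ normal tensors. For a flat perturbation, the normal tensors at any point are $s$ times the corresponding Taylor coefficients of $\phi_j$ and $\psi$, up to $O(s^2)$. So a form of order at least $d$ is $O(s^d)$, and the coefficient of $s^d$ reproduces its part of degree $d$. We call this coefficient the \emph{symbol}. The passage to symbols commutes with $\p$ and $\bp$.

Let $d\geq1$. We polarize a symbol and fix, for each of its $d$ arguments, which of the functions $\phi_j$, $\psi$ it represents. Let $A\subset\{1,\ldots,d\}$ be the set of arguments that represent $\phi_{-1}$. Denote by $\zeta_j$ and $\bar\zeta_j$ the vectors of holomorphic and antiholomorphic derivatives acting on the $j$th argument. Let $P_j=\C[\zeta_j]$, and let $I_j\subset P_j$ be the ideal of polynomials without terms of degree less than two if $j\in A$, and without constant term otherwise. Consider the complex
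\[
C=\Lambda[dz]\otimes I_1\otimes\ldots\otimes I_d,\qquad \p=\xi\cdot dz,\qquad \xi=\zeta_1+\ldots+\zeta_d,
\]
and its conjugate $\bar C$. The polarized symbols of type $(p,q)$ lie in $(C^p\otimes\bar C^q\otimes W)^G$, where $W$ is the space of multilinear forms in the matrix arguments. Conversely, each element of this space, restricted to the diagonal, is the symbol of a natural form. All the representations of $G$ that occur are semisimple, so taking invariants is exact.

Let $Z\subset C^m$ be the space of elements that vanish when $\xi=0$. It contains $\p C^{m-1}$, and we set $H=Z/\p C^{m-1}$. We define $\bar Z$ and $\bar H$ in the same way. For $d\le m$, a permutation $\tau$ of $A$, and $w\in W^{GL_r}$, the element
\begin{equation}\label{E:wheel}
(dz\cdot d\bar z)^{m-d}\prod_{j=1}^d(\zeta_j\cdot dz)(\bar\zeta_j\cdot d\bar z)\prod_{j\in A}(\zeta_{\tau(j)}\cdot\bar\zeta_j)\otimes w
\end{equation}
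belongs to $Z\otimes\bar Z\otimes W$. Its restriction to the diagonal is the symbol of a characteristic form, a cycle of length $l$ in $\tau$ giving a factor $\pm\tr R^l$.

\begin{lemma}\label{L:koszul}
The space $(H\otimes\bar C^q\otimes W)^G$ is zero for $q<m$. For $q=m$ it is spanned by the classes of the elements (\ref{E:wheel}).
\end{lemma}

\begin{proof}
Introduce odd variables $\theta_1,\ldots,\theta_d$ of degree one and the complexes
\[
\tilde C=\Lambda[dz]\otimes\bigotimes_j(I_j\oplus\theta_jP_j),\qquad
S=\Lambda[dz]\otimes\bigotimes_j\theta_j(P_j/I_j).
\]
The differential of $\tilde C$ is $\p+\theta$, where $\theta=\sum_j\theta_j$, and that of $S$ is $\p$. Filtering by the degree in $dz$, we see that the projection $\tilde C\to S$ is a quasi-isomorphism.

Consider a summand of $\tilde C$ which contains a given nonempty set of the odd variables, and let $\theta_j$ be one of them. Using $\xi$ as a variable in place of $\zeta_j$, we see that this summand is a free $\C[\xi]$-module. Its Koszul differential $\p$ is therefore exact in $dz$-degrees less than $m$, and in degree $m$ the image of $\p$ consists of the elements that vanish when $\xi=0$. Thus $c_0\in C^m$ lies in $Z$ if and only if the equation $\p c_1=-\theta c_0$ is solvable in $\tilde C$. The subsequent equations $\p c_{i+1}=-\theta c_i$ are then solvable as well. It follows that setting all $\theta_j=0$ induces an equivariant surjection of $H^m(\tilde C)\cong H^m(S)$ onto $H$.

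The space $(S^m\otimes\bar C^q\otimes W)^G$ is spanned by the products of $\theta_1\ldots\theta_d$, an element of $W^{GL_r}$, and a monomial in
\[
dz\cdot d\bar z,\qquad \zeta_j\cdot dz,\qquad \bar\zeta_j\cdot d\bar z,\qquad \zeta_i\cdot\bar\zeta_j .
\]
The degree of this monomial in $\zeta_j$ is at most one for $j\in A$ and zero otherwise. So it has at most $|A|$ factors $\zeta_i\cdot\bar\zeta_j$. Its degree in $\bar\zeta_j$ is at least two for $j\in A$ and at least one otherwise, while the odd factor $\bar\zeta_j\cdot d\bar z$ can occur only once. All these inequalities must therefore be equalities, and the monomial is
\[
(dz\cdot d\bar z)^{m-d}\prod_{j=1}^d(\bar\zeta_j\cdot d\bar z)\prod_{j\in A}(\zeta_{\tau(j)}\cdot\bar\zeta_j).
\]
In particular, $q=m$. Finally, replacing each $\zeta_j\cdot dz$ in (\ref{E:wheel}) by $\zeta_j\cdot dz+\theta_j$ gives a cocycle of $\tilde C\otimes\bar C^m\otimes W$. Up to sign it projects to the invariant just found, and it reduces to (\ref{E:wheel}) when all $\theta_j=0$.
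\end{proof}

\begin{proposition}\label{P:criterion}
Let $\E$ be a natural $(m,m)$-form such that
\begin{equation}\label{E:M}
\int a\,\big(\E-\E|_{s=0}\big)=0
\end{equation}
for all flat perturbations and all holomorphic or antiholomorphic polynomials $a$. Then $\E=c+\p\bp T$ with $c$ characteristic and $T$ natural.
\end{proposition}

\begin{proof}
Condition (\ref{E:M}) holds for the forms $\p\bp T$ by Stokes' theorem, and for characteristic forms by (\ref{E:BC}). If $\omega_{-1}$ is multiplied by a positive constant, a flat perturbation remains one after a rescaling of $z$. Hence (\ref{E:M}) holds for each component of $\E$ of fixed weight, and we may assume that $\E$ has weight $w$.

Suppose that $\E$ has order at least $d$. If $d=0$, we raise the order by subtracting a multiple of $\Omega_{-1}^m$. If $d\ge1$, let $\sigma$ be a component of the polarized symbol. Take $a$ holomorphic in (\ref{E:M}) and move all derivatives off the first argument by integration by parts. Then $\bar\zeta_1$ becomes $-\bar\zeta_2-\ldots-\bar\zeta_d$, while $\zeta_1$ becomes $-\zeta_0-\zeta_2-\ldots-\zeta_d$, where $\zeta_0$ differentiates $a$. Since the jets of $a$ and of the arguments are arbitrary, $\sigma$ vanishes when $\sum_j\bar\zeta_j=0$. Antiholomorphic $a$ give the conjugate condition, so $\sigma\in(Z\otimes\bar Z\otimes W)^G$.

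By Lemma \ref{L:koszul}, we can subtract a combination of the elements (\ref{E:wheel}) and obtain an element of $(\p C^{m-1}\otimes\bar Z\otimes W)^G$. The space $(\p C^{m-1}\otimes\bar H\otimes W)^G$ is a quotient of $(C^{m-1}\otimes\bar H\otimes W)^G$, which is zero by the conjugate of the same lemma. So our element lies in
\[
(\p C^{m-1}\otimes\bp\bar C^{m-1}\otimes W)^G=\p\bp\,(C^{m-1}\otimes\bar C^{m-1}\otimes W)^G .
\]
Restricting to the diagonal, we find a characteristic form $c$ and a natural form $T$, both of weight $w$, such that $\E-c-\p\bp T$ has order at least $d+1$. This difference again satisfies (\ref{E:M}). The process stops, because a form of weight $w$ and order greater than $m-w$ is zero.
\end{proof}

\section{The index density of a single manifold}

We write $\Ind=e^\Omega\Td(R)\ch(F)$ and denote by $[\alpha]_p$ the component of type $(p,p)$ of a form $\alpha$.

\begin{theorem}\label{T:single}
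There is a Laurent series $T$ in $\nu$, whose coefficients are natural $(m-1,m-1)$-forms, such that
\[
\tr\mu=[\Ind]_m+\p\bp T .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:moments} and Proposition \ref{P:criterion}, each coefficient of $\tr\mu-[\Ind]_m$ is the sum of a characteristic form $c$ and $\p\bp$ of a natural form. We have to show that $c=0$.

Let $M$ be compact and K\"ahler, and let $E$ be an orthogonal sum of Hermitian line bundles with curvatures $F_1,\ldots,F_r$. Then $K$ is diagonal. By Proposition \ref{P:star}, $\mu$ is diagonal, and its entries are the canonical trace densities for the classifying forms $\omega+iF_j$. Thus $\int_Mc=0$ by (\ref{E:global}).

An invariant polynomial of $F$ is determined by its values on diagonal matrices. For diagonal $F$ write $c=\sum_a x^aP_a(R)$, where $x_1,x_2,\ldots$ is the finite list of the forms $\Omega_j$ and $F_j$ that occur, and $P_a$ is an invariant polynomial of degree $m-|a|$. Fix $a$ and take $M=\prod_i\C P^{a_i}\times M'$, where $M'$ is a product of projective spaces of dimension $m-|a|$. The integral of $c$ is a polynomial in the classes $[x_i]\in H^2(M,\C)$ which vanishes on a Zariski dense set, hence identically. Substitute for $[x_i]$ the hyperplane class of the $i$th factor multiplied by a variable $t_i$. The coefficient of $t^a$ is $\int_{M'}P_a(R)$. The Chern numbers are linearly independent on products of projective spaces \cite[Theorem 16.7]{MS}, so $P_a=0$.
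\end{proof}

\section{The curvature of a family}\label{S:family}

By a \emph{family} we mean a holomorphic submersion $\pi:X\to B$ together with a closed formal $(1,1)$-form $\omega$ on $X$ whose leading term is nondegenerate on the fibers, and a holomorphic vector bundle $E$ on $X$ with a nondegenerate metric $h$. Let $m$ be the dimension of the fibers, $n=\dim B$, and $N=m+n$. We use local coordinates $(z,t)$, where $t$ comes from $B$, and set
\[
\p_B=dt^a\frac{\p}{\p t^a},\qquad \bp_B=d\bar t^b\frac{\p}{\p\bar t^b}.
\]
The operators $\p,\bp$ and the forms $\Omega,F$ refer to $X$. The matrix $g$ is the vertical Hessian of $\Phi_{-1}$, and $R$ is the curvature on $X$ of the vertical tangent bundle with the metric $g$. The form $\Ind$ is defined with this $R$.

The product $\star$ and the trace $\Tr f=\int_{X/B}\tr(f\mu)$ are taken along the fibers. They extend to horizontal forms with values in $\End E$. Lemma \ref{L:principle} remains valid, with the functions $\phi_j$ and $\psi$ in (\ref{E:flat}) depending also on $t$. On a chart we define
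\begin{equation}\label{E:Theta}
\begin{gathered}
\alpha=(\p_BK)K^{-1},\qquad \beta=(\bp_BK)K^{-1},\\
\Theta=(\p_B\bp_BK)K^{-1}-\alpha\star\beta .
\end{gathered}
\end{equation}
For example, if $r=1$ and $h=1$, then
\[
\Theta=\p_B\bp_B\Phi+\p_B\Phi\wedge\bp_B\Phi-\p_B\Phi\star\bp_B\Phi .
\]

Fix a coordinate $t$ on an open subset of $B$. Let $\varepsilon=(\varepsilon^{\bar ba})$ be a small invertible constant matrix with inverse $\gamma=(\gamma_{a\bar b})$, and put
\[
\Gamma=\gamma_{a\bar b}\,dt^a\wedge d\bar t^b,\qquad v_B=\frac{(\Gamma/\nu)^n}{n!}.
\]
We will apply the previous sections to the $N$-dimensional manifold $X$ with the form $\Omega+\Gamma/\nu$. Its metric is $g_\varepsilon=g_X+\diag(0,\gamma)$, where $g_X$ is the full Hessian of $\Phi_{-1}$. The matrix $\diag(1,\varepsilon)g_\varepsilon$ is polynomial in $\varepsilon$, and at $\varepsilon=0$ it is block triangular with diagonal blocks $g$ and $1$. Therefore $g_\varepsilon$ is nondegenerate near any given point for small $\varepsilon$, and the rational functions $g_\varepsilon^{-1}$ and $\det\varepsilon\,\det g_\varepsilon$ are regular at $\varepsilon=0$, with values
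\begin{equation}\label{E:limit}
g_\varepsilon^{-1}\big|_{\varepsilon=0}=\diag(g^{-1},0),\qquad (\det\varepsilon\,\det g_\varepsilon)\big|_{\varepsilon=0}=\det g .
\end{equation}

Write the trace density of $X$ as $\mu_\varepsilon=\rho_\varepsilon\wedge v_B$, where $\rho_\varepsilon$ is a density along the fibers. By (\ref{E:limit}) and the description of $\mu$ in Section \ref{S:star}, each coefficient of $\rho_\varepsilon$ is regular at $\varepsilon=0$.

Given an expression $U$ whose coefficients are power series in $\varepsilon$, we denote by $\widehat U$ the result of the substitution
\begin{equation}\label{E:subst}
\varepsilon^{\bar ba}\longmapsto\nu^{-1}\,dt^a\wedge d\bar t^b .
\end{equation}
The forms on the right are even, closed, and nilpotent. So (\ref{E:subst}) is well defined, is multiplicative, and commutes with $\p$ and $\bp$.

\begin{proposition}\label{P:adiabatic}
The form $\Theta$ does not depend on the coordinates, the frame, or the potential. For each compactly supported section $f$ of $\End E$,
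\begin{equation}\label{E:adiabatic}
\int_{X/B}\tr(f\widehat{\rho_\varepsilon})=\sum_{p\ge0}\Tr\big(f\star\Theta^{\star p}\big).
\end{equation}
\end{proposition}

\begin{proof}
We first prove (\ref{E:adiabatic}) on a chart. After integration by parts it is an identity between universal expressions, so we may consider a flat perturbation. The coefficients of $\rho_\varepsilon$ are then rational in $(s,\varepsilon)$ and regular at $(0,0)$, and the expansions in $s$ and in $\varepsilon$ can be made in either order.

Let $\circ$, $\Delta$, $\varkappa$, $\chi$, and $J$ refer to the fibers. Let $\circ_\varepsilon$ and $\Delta+\Delta_\varepsilon$ be the flat product and the Laplacian of the constant metric $\diag(1,\gamma)$, so that $\Delta_\varepsilon=\varepsilon^{\bar ba}\p_a\p_{\bar b}$. Lemma \ref{L:flat}, applied to $X$, gives
\[
\rho_\varepsilon=\varkappa\,(e^{-\nu\Delta}Q_\varepsilon)\,v_0,\qquad\text{where}\quad
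\varkappa\circ_\varepsilon e^{\nu\Delta_\varepsilon}Q_\varepsilon=1 .
\]
In the last equation, every explicit factor $\varepsilon^{\bar ba}$ comes with a derivative $\p_a$ acting on $Q_\varepsilon$. Since $dt^a\wedge dt^{a'}\p_a\p_{a'}=0$, the terms with two or more such factors vanish under (\ref{E:subst}). Thus $Q=\widehat{Q_\varepsilon}$ satisfies
\begin{equation}\label{E:Q}
\varkappa\circ Q-\bp_B(\varkappa\circ\p_BQ)=1 .
\end{equation}
This equation determines $Q$ by induction on the degree of forms. Put
\[
A=\varkappa\circ\p_B\chi=-J(\alpha),\qquad \vartheta=\bp_BA,\qquad U=\sum_{p\ge0}\vartheta^{\circ p}.
\]
We have $\p_BA=-A\circ A$, whence $\bp_BU=0$ and $\p_BU=U\circ A-A\circ U$. It follows that $\varkappa\circ\p_B(\chi\circ U)=U\circ A$ and $\bp_B(U\circ A)=U\circ\vartheta=U-1$. Therefore $Q=\chi\circ U$. Also, by Lemma \ref{L:flat},
\[
\vartheta=\big(\p_B\bp_B\varkappa-\p_B\varkappa\circ\chi\circ\bp_B\varkappa\big)\circ\chi=J(\Theta).
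\]
Using (\ref{E:parts}), we obtain
\[
\int\tr(f\widehat{\rho_\varepsilon})=\int\tr\big((f\varkappa)\circ Q\big)v_0=\int\tr\big(J(f)\circ U\big)v_0=\sum_p\Tr(f\star\Theta^{\star p}).
\]

The left-hand side of (\ref{E:adiabatic}) does not depend on $z$, the frame, or the potential. The pairing $\Tr(f\star f')$ is nondegenerate, so the same is true of $\Theta$. Formula (\ref{E:Theta}) is visibly invariant under changes of $t$ alone.
\end{proof}

{\it Remark.} The formula
\[
\nabla f=(\p_B+\bp_B)f+f(\alpha+\beta)-\alpha\star f-f\star\beta
\]
defines the connection mentioned in the Introduction. For a flat perturbation, $J$ carries it to $\p_B+\bp_B+[A,\cdot\,]_\circ$. Hence it is a derivation of $\star$ with curvature $[\Theta,\cdot\,]_\star$. It is globally defined, because its two components are the coefficients of $d\lambda$ and $d\bar\lambda$, up to sign, in the form (\ref{E:Theta}) for the kernel $(1+(\lambda+\bar\lambda)f)K$ over $B\times\C$ at $\lambda=0$. Thus $\Tr\exp_\star\Theta$ is the Chern character form of the family.

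\section{The local index theorem for families}

We keep the coordinate $t$ fixed. A form on $X$ whose coefficients are power series in $\varepsilon$ will be called \emph{admissible} if these coefficients are universal expressions which do not depend on $z$, the frame, or the potential, and if the form is unchanged under linear changes of $t$, with $\varepsilon$ transforming as a tensor. Laurent series in $\nu$ of such forms are also called admissible.

\begin{lemma}\label{L:total}
There is an admissible form $\sigma$ such that
\[
\tr\mu_\varepsilon=\big[e^{\Gamma/\nu}\wedge(\Ind+\p\bp\sigma)\big]_N,
\]
where both sides are divided by $v_B$ and expanded in $\varepsilon$.
\end{lemma}

\begin{proof}
Let $R_\varepsilon$ be the curvature of $g_\varepsilon$. By Theorem \ref{T:single},
\[
\tr\mu_\varepsilon=\big[e^{\Gamma/\nu}e^\Omega\Td(R_\varepsilon)\ch(F)\big]_N+\p\bp T_\varepsilon .
\]
By (\ref{E:shape}) and (\ref{E:limit}), $T_\varepsilon=\sum_j(\Omega_{-1}+\Gamma)^j\wedge\sigma_j$ with admissible $\sigma_j$. Collecting the powers of $\Gamma$, we can write $T_\varepsilon=[e^{\Gamma/\nu}\wedge\tau]_{N-1}$ with admissible $\tau$.

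The connection matrix $g_\varepsilon^{-1}\p g_X$ is regular at $\varepsilon=0$. By (\ref{E:limit}), its value there is block triangular, and its diagonal blocks are the vertical connection matrix and zero. Hence $\Td(R_\varepsilon)|_{\varepsilon=0}=\Td(R)$. If $\mathcal N$ is the Euler operator in $\varepsilon$, then $g_\varepsilon^{-1}\mathcal Ng_\varepsilon=g_\varepsilon^{-1}g_X-1$, and (\ref{E:BC}) gives
\[
\mathcal N\Td(R_\varepsilon)=\bp\p\,\Td'\big(R_\varepsilon;\,g_\varepsilon^{-1}g_X-1\big).
\]
The form under $\bp\p$ is admissible. Dividing its component of degree $j\geq1$ in $\varepsilon$ by $-j$, we obtain an admissible form $\eta$ with $\Td(R_\varepsilon)=\Td(R)+\p\bp\eta$. We take $\sigma=\tau+e^\Omega\ch(F)\,\eta$.
\end{proof}

For a form $\phi$ on $X$, let $\phi^{\rm top}$ be its part that contains $dzd\bar z$. This is the part seen by the fiber integral.

\begin{lemma}\label{L:factorial}
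If $\phi$ has type $(m+l,m+l)$, then $[e^{\Gamma/\nu}\wedge\phi]_N/v_B$ is a polynomial in $\varepsilon$, and (\ref{E:subst}) takes it to $l!\,\phi^{\rm top}$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is horizontal, only $\phi^{\rm top}$ contributes. If $\phi=dzd\bar z\wedge\prod_{i=1}^l dt^{a_i}\wedge d\bar t^{b_i}$, the quotient equals $\det(\nu\varepsilon^{\bar b_ja_i})\,dzd\bar z$. Under (\ref{E:subst}), each of the $l!$ terms of this determinant gives $\phi$.
\end{proof}

\begin{lemma}\label{L:base}
If $\sigma$ is admissible, then each coefficient of $\widehat\sigma$ is a polynomial in $dz$, $d\bar z$, $1/\det g$, $1/\det h$, and the vertical derivatives of $u$, $\p_Bu$, $\bp_Bu$, $\p_B\bp_Bu$, where $u$ runs over the $\Phi_j$ and the entries of $h$. In particular, $\widehat\sigma$ is a globally defined form on $X$.
\end{lemma}

\begin{proof}
The form $\widehat\sigma$ is invariant under linear changes of $t$, and hence under independent linear changes of $t$ and $\bar t$. Its only upper base indices are those of $dt$ and $d\bar t$. By the first fundamental theorem, every derivative in $t$ is contracted with some $dt$, and every derivative in $\bar t$ with some $d\bar t$. Since $\p_B^2=\bp_B^2=0$, the first assertion follows. Such a polynomial is invariant under all holomorphic changes of $t$. Invariance under changes of $z$, of the frame, and of the potential is part of the hypothesis.
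\end{proof}

\begin{theorem}\label{T:main}
For every $m$, $r$, and $p\ge0$ there is a formal form $\T_p$ of type $(m+p-1,m+p-1)$ with the following properties. It is defined on the total space of every family with fibers of dimension $m$ and bundle of rank $r$, its coefficients are universal expressions, and it commutes with holomorphic base change. For every function $f$ on $X$ whose support is proper over $B$,
\begin{equation}\label{E:mainp}
\frac1{p!}\Tr\big(f\star\Theta^{\star p}\big)=\int_{X/B}f\,\Big(\big[e^\Omega\Td(R)\ch(F)\big]_{m+p}+\p\bp\,\T_p\Big).
\end{equation}
Thus (\ref{E:main}) holds with $\T=\sum_p\T_p$.
\end{theorem}

\begin{proof}
First fix $n$. Let $\sigma$ be the form from Lemma \ref{L:total}, and for $j,l\ge0$ let $\sigma_{j,l}$ be its component of degree $j$ in $\varepsilon$ and of type $(m+l-1,m+l-1)$. Divide the identity of that lemma by $v_B$ and apply (\ref{E:subst}). By Lemma \ref{L:factorial}, the part of horizontal type $(p,p)$ of $\tr\widehat{\rho_\varepsilon}$ equals
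\[
\Big(p!\,[\Ind]_{m+p}+\sum_{j+l=p}l!\;\p\bp\,\widehat{\sigma_{j,l}}\Big)^{\rm top}.
\]
Proposition \ref{P:adiabatic} and a partition of unity now give (\ref{E:mainp}) with
\[
\T_p=\sum_{j+l=p}\frac{l!}{p!}\;\widehat{\sigma_{j,l}},
\]
which is globally defined by Lemma \ref{L:base}.

To obtain one formula for all bases, take the polynomial given by Lemma \ref{L:base} for $n=m+p$. It makes sense over any base and, on charts, commutes with base change. Its invariance and the identity (\ref{E:mainp}) are equalities of forms of degree at most $m+p$ in each of $dt$ and $d\bar t$. Such an equality holds if it holds after every base change to a polydisc of dimension $m+p$. This completes the proof.
\end{proof}

\begin{corollary}\label{C:BC}
If $\pi$ is proper, then
\[
\Tr\exp_\star\Theta=\int_{X/B}e^\Omega\Td(R)\ch(F)+\p\bp\int_{X/B}\T
\]
as formal differential forms on $B$. In particular, $\Tr\exp_\star\Theta$ is closed, and its class in the Bott--Chern cohomology of $B$ is that of the fiber integral of the index form.
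\end{corollary}

\section{The anomaly formula and two examples}

Theorem \ref{T:main} involves scalar test functions. By enlarging the base, we can also treat endomorphisms.

\begin{corollary}\label{C:anomaly}
Let $u$ be a compactly supported section of $\End E$, and let $h_s^{-1}=(1+su)h^{-1}$. Then, modulo the images of $\p$ and $\bp$ on $B$,
\[
\Tr\big(u\star\exp_\star\Theta\big)=\int_{X/B}\tr\big(ue^{F}\big)e^\Omega\Td(R)+\int_{X/B}\frac{d}{ds}\Big|_{s=0}\T(h_s).
\]
In particular, when $B$ is a point, the $\End E$-valued density $\mu-[e^Fe^\Omega\Td(R)]_m$ is the variational derivative with respect to the metric on $E$ of the natural $(m,m)$-form $\T_1$.
\end{corollary}

\begin{proof}
Multiply $X$ and $B$ by a small disc with coordinate $\lambda$, and equip the pullback of $E$ with the metric $h_{|\lambda|^2}$. At $\lambda=0$ the forms $\Theta$ and $F$ both acquire the term $u\,d\lambda\wedge d\bar\lambda$, and $\Omega$ and $R$ do not change. Apply (\ref{E:main}) with a function $f$ which is independent of $\lambda$ and equals $1$ near the support of $u$, and take the coefficient of $d\lambda\wedge d\bar\lambda$ at $\lambda=0$. The left-hand side gives $\Tr(u\star\exp_\star\Theta)$ by the trace property, and the index form gives the first integral.

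Let $\T'$ be the transgression form of the enlarged family. The pullback of $\p\bp\T$ contains no $d\lambda\wedge d\bar\lambda$, and $\T'-\T$ is supported over the support of $u$. So the remaining term is a coefficient of $\p\bp\int(\T'-\T)$. Modulo the images of $\p$ and $\bp$ on $B$, this coefficient is $\p^2/\p\lambda\p\bar\lambda$ of $\int_{X/B}(\T(h_{|\lambda|^2})-\T(h))$ at $\lambda=0$, which is the second integral.
\end{proof}

We conclude with two computations that limit possible strengthenings of the theorem. In both of them $r=1$, $h=1$, and $\Phi=z\cdot\bar z/\nu+s\phi$, so that $\varkappa=e^{s\phi}$.

\begin{proposition}\label{P:sharp}
The transgression term cannot be omitted from Theorem \ref{T:single} or from Corollary \ref{C:BC}. If $m\ge2$, then $\mu_\star-[\Ind]_m$ cannot be written as $(\Delta_gU)v$, where $\Delta_g$ is the Laplacian of $g$ and $U$ is a formal series of natural functions.
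\end{proposition}

\begin{proof}
By Lemma \ref{L:flat},
\[
\mu_\star-[\Ind]_m=s\,(1-e^{-\nu\Delta}-\nu\Delta)\phi\;v_0+O(s^2),
\]
which is not zero. We can place this example on a complex torus $M$. For the family over a disc used in the proof of Corollary \ref{C:anomaly}, the difference $\Tr\Theta-\int_{X/B}[\Ind]_{m+1}$ at $\lambda=0$ equals $\int_Mu\,(\mu_\star-[\Ind]_m)\,d\lambda\wedge d\bar\lambda$. This is nonzero for a suitable $u$.

For the second assertion, polarize the quadratic term in $\phi$ and put $x_{ij}=\nu\,\zeta_i\cdot\bar\zeta_j$ and $x=\sum_{i,j}x_{ij}$, where $i,j=1,2$. By Lemma \ref{L:flat}, the quadratic term of $\mu_\star/v_0$ is
\[
1-e^{-x_{11}}-e^{-x_{22}}+e^{-x}\big(e^{x_{12}}+e^{x_{21}}-1\big),
\]
and that of $[\Ind]_m/v_0$ is $x_{11}x_{22}-x_{12}x_{21}$. If their difference came from a Laplacian, it would vanish when $x=0$. On $x=0$ its part of order $\nu^3$ is $\frac16\sum x_{ij}^3$. For $m\ge2$ the matrix $(\zeta_i\cdot\bar\zeta_j)$ is arbitrary, because $\zeta_j$ and $\bar\zeta_j$ are independent variables. The values $x_{11}=2\nu$, $x_{22}=0$, $x_{12}=x_{21}=-\nu$ give $\nu^3\ne0$.
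\end{proof}

\end{document}
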